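# The inactive phase of the symmetric exclusion process on a ring, to all orders in the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple symmetric exclusion process on a ring of $L$ sites, biased towards low activity. Starting from the microscopic dynamics, we prove that in the clustered phase the large deviation function has a complete asymptotic expansion in powers of $1/L$. The leading term is the elliptic expression predicted by fluctuating hydrodynamics. The next one is obtained in closed form, and is a density-independent function of the leading term. We also determine the whole crossover to a bias of order one, together with its leading exponentially small correction.

## 1. Introduction

Conditioning a lattice gas on an atypical value of a time-integrated observable can break translation invariance [1]. For diffusive systems, macroscopic fluctuation theory [2] describes such transitions to leading order in the system size. On the homogeneous side one can do better, because the fluctuations around a flat profile are diagonal in Fourier space. On the ordered side the optimal profile is a nonlinear wave with a zero mode, and much less is known.

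We consider here the simple symmetric exclusion process (SSEP), in which $N=\rho L$ particles on a ring of $L$ sites jump at rate one to each empty neighbouring site. The activity $\mathcal K(t)$ counts the jumps up to time $t$, and its large deviation function is

$$\psi(s)=\lim_{t\to\infty}\frac1t\ln\langle e^{-s\mathcal K(t)}\rangle .\tag{1}$$

Positive $s$ favours low activity. Write $s=\lambda/L^2$, $\sigma=2\rho(1-\rho)$ and $\lambda_c=\pi^2/\sigma$. For $\lambda<\lambda_c$, Appert-Rolland, Derrida, Lecomte and van Wijland [3] computed the terms of order $L^{-1}$ and $L^{-2}$ of $\psi$. The second one is singular at $\lambda_c$. For $\lambda>\lambda_c$, Lecomte, Garrahan and van Wijland [4] obtained the term of order $L^{-1}$ from a stationary, kink-shaped saddle point of fluctuating hydrodynamics. Later work has addressed phase separation and hyperuniformity [5], mappings to current fluctuations [5, 6], and the critical region [7]. To our knowledge, no correction to the result of [4] has been obtained in the inactive phase.

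The same problem is that of the ground state of a ferromagnetic $XXZ$ ring at fixed magnetization. The work closest to ours is Simon's Bethe Ansatz treatment of the weakly asymmetric process [8], which contains our problem at its Gallavotti–Cohen symmetric point. Under a convergence assumption, and for a candidate arrangement of the roots with a saturated central part, it gives the leading order beyond the transition. Saturated arrangements also occur in ferromagnetic chains [9, 10] and for attractive bosons [11]. Formal expansions of Baxter's equation were developed for the isotropic chain by Gromov and Kazakov [12], and first corrections in the form of cotangent integrals appear there and in [13]. We borrow their way of inverting the linearized equation, which has a rigorous counterpart for discrete log-gases [14]. We also borrow the convex action of Yang and Yang [15]. Finally, at fixed $s>0$ the ground state is known to be a droplet, with $\psi\to-2\sqrt{1-e^{-2s}}$ [16, 17].

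Three questions remain. Does the kink of [4] give the true largest eigenvalue? What replaces the finite-size correction of [3] beyond its singularity, and what follows it? How does the hydrodynamic regime join the droplet regime? We answer them without any hydrodynamic or string hypothesis. Section 2 gives an exact description of the ground state at finite $L$. Section 3 derives from it the leading order (22), the expansion to all orders (29), the first correction (31), and the crossover (37)–(38). Section 4 lists what is left open.

## 2. The exclusion process and its Bethe roots

### 2.1. A convex problem for the ground state

The function $\psi(s)$ is the largest eigenvalue of the operator $\Psi\mapsto\sum_{\mathcal C\to\mathcal C'}[e^{-s}\Psi(\mathcal C')-\Psi(\mathcal C)]$, where the sum runs over the jumps allowed from the configuration $\mathcal C$. By particle-hole symmetry we may take $1\le N\le L/2$, and we do so throughout. For $s>0$ we define $\eta>0$ by $\cosh\eta=e^s$, and set

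$$\tau=\tanh\frac\eta2,\qquad z(x)=\frac{\cosh(x+\eta/2)}{\cosh(x-\eta/2)},\qquad \kappa(d)=\ln\frac{\sinh(d+\eta)}{\sinh(d-\eta)}\quad(d>\eta).\tag{2}$$

Take real numbers $x_1<\dots<x_N$ with $x_{j+1}-x_j>\eta$. For particle positions $n_1<\dots<n_N$, the Bethe vector is the sum over permutations

$$\Psi(n_1,\dots,n_N)=\sum_{\omega}\prod_{i<j}\frac{\sinh(x_{\omega(i)}-x_{\omega(j)}+\eta)}{\sinh(x_{\omega(i)}-x_{\omega(j)})}\prod_i z(x_{\omega(i)})^{n_i}.\tag{3}$$

It satisfies the contact condition $\Psi(..,n,n,..)+\Psi(..,n+1,n+1,..)=2\cosh\eta\,\Psi(..,n,n+1,..)$, because

$$1+z(x)z(y)-2\cosh\eta\,z(y)=-\frac{\sinh\eta\,\sinh(y-x+\eta)}{\cosh(x-\eta/2)\cosh(y-\eta/2)}.\tag{4}$$

The periodicity condition $\Psi(n_1,\dots,n_N)=\Psi(n_2,\dots,n_N,n_1+L)$ holds if

$$L\ln z(x_j)=\sum_{l<j}\kappa(x_j-x_l)-\sum_{l>j}\kappa(x_l-x_j),\qquad 1\le j\le N.\tag{5}$$

In that case $\Psi$ is an eigenvector, with eigenvalue $\sum_j[e^{-s}(z(x_j)+z(x_j)^{-1})-2]$. Every term of (3) is positive, since $|x_j-x_l|>\eta$. By the Perron–Frobenius theorem the eigenvalue is $\psi(s)$.

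Equations (5) are the stationarity conditions of

$$\mathcal Y=L\sum_j\int_0^{x_j}\ln z(x)\,dx-\sum_{l<j}\int_\eta^{x_j-x_l}\kappa(x)\,dx .\tag{6}$$

The function $\ln z$ increases from $-\eta$ to $\eta$, and $\kappa$ decreases from $+\infty$ to $2\eta$, with a logarithmic singularity. Hence $\mathcal Y$ is continuous and strictly convex on the convex set $\{x_{j+1}-x_j\ge\eta\}$. Both functions approach their limits at infinity exponentially fast, and $\sum_{l<j}(x_j-x_l)\le(N-1)\sum_j|x_j|$. Therefore

$$\mathcal Y\ge\eta(L-2N+2)\sum_j|x_j|-\text{const},$$

and $\mathcal Y$ has a unique minimizer. If it had $x_{m+1}-x_m=\eta$, shifting $x_{m+1},\dots,x_N$ by a small $\delta>0$ would change $\mathcal Y$ by $\delta\ln\delta+O(\delta)<0$. The minimizer is thus interior and solves (5). By uniqueness, $x_{N+1-j}=-x_j$.

We picture each root as a hard rod $[x_j-\eta/2,x_j+\eta/2]$. Let $S\subset(-1,1)$ be the image of the union of the rods under $u=\tanh x$, and $|S|$ its length. Equation (4) with $y=x$ turns the eigenvalue into

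$$\psi(s)=-|S|\tanh\eta,\qquad \tanh\eta=\sqrt{1-e^{-2s}} .\tag{7}$$

### 2.2. Baxter's equation

Let $Q(x)=\prod_j\sinh(x-x_j)$. The symmetry of the roots gives $\prod_jz(x_j)=1$, and therefore

$$g_L(u):=\int_S\frac{dv}{u-v}\quad\text{satisfies}\quad e^{g_L(\tanh x)}=\frac{Q(x+\eta/2)}{Q(x-\eta/2)}.\tag{8}$$

The shifts $x\to x\pm\eta/2$ act as $u\to u_\pm=(u\pm\tau)/(1\pm\tau u)$. Consider

$$T_L(u)=(1+\tau u)^Le^{-g_L(u_-)}+(1-\tau u)^Le^{g_L(u_+)} .\tag{9}$$

This is an even rational function, with at most simple poles at the points $\tanh x_j$. Since $z=(1+\tau u)/(1-\tau u)$, the residues vanish by (5). So $T_L$ is a polynomial. Letting $x\to\infty$ in (8) gives

$$T_L(1)=(1+\tau)^L\big[e^{-N\eta}+e^{-(L-N)\eta}\big]=2(1-\tau^2)^{L/2}\cosh\big[(\tfrac12-\rho)L\eta\big].\tag{10}$$

### 2.3. The pressure between rods

For $0<m<N$, let $d_m=x_{m+1}-x_m-\eta$ be the length of the $m$-th gap. We call $\Pi_m=\eta\,\kappa(x_{m+1}-x_m)$ the pressure across it, and put $\Pi_0=\Pi_N=0$. Summing (5) over $j>m$ gives

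$$\Pi_m=L\eta\sum_{j>m}\ln z(x_j)-\eta\sum_{\substack{l\le m<j\\ j-l\ge2}}\kappa(x_j-x_l).\tag{11}$$

A positive pressure closes the gap, because the definition of $\kappa$ implies

$$1-e^{-2d_m}\le e^{2\eta-\Pi_m/\eta}.\tag{12}$$

## 3. The inactive phase

### 3.1. The limiting problem

Let $L\to\infty$ with $sL^2\to\lambda>0$ and $N/L\to\rho\in(0,\frac12]$. Then $L\eta\to\gamma:=\sqrt{2\lambda}$. Along a subsequence, the indicator of $S$ converges weakly to an even function $\theta$ with $0\le\theta\le1$. We may also assume that $\eta\sum_j\delta_{x_j}$ converges to an even measure $\mu$ on $[-\infty,\infty]$, whose density on the real line is $\theta(\tanh x)$. Put

$$g(u)=\int_{-1}^1\frac{\theta(v)\,dv}{u-v},\qquad p(u)=\frac{\gamma u}2-g(u),\qquad T=2\cosh p .\tag{13}$$

By (9), $T_L\to T$ locally uniformly off $[-1,1]$, and by the maximum principle the convergence extends to the whole plane. Thus $T$ is entire, and $T(1)=2\cosh[\gamma(\frac12-\rho)]$.

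Being locally a branch of $\operatorname{arccosh}(T/2)$, the function $p$ is continuous up to the real axis, where $\operatorname{Im}p(u+i0)=\pi\theta(u)$. It follows that $\theta=0$ where $T\ge2$ and $\theta=1$ where $T\le-2$. Where $|T|<2$ we have $0<\theta<1$ and $\operatorname{Re}p=0$.

On an interval where $T>2$, we have $p'=\gamma/2+\int\theta(v)(u-v)^{-2}dv>0$, so $p$ cannot vanish at both ends. Hence $\{T>2\}$ has no bounded component. Also $T(0)\le2$, since $p$ is imaginary on the imaginary axis. Therefore $\{T>2\}=\{|u|>b\}$ for some $b\le1$, and $p(1)=\gamma(\frac12-\rho)$. The value $b=0$ is excluded, since it would give $p(1)=\gamma/2$.

The saturated regions are controlled by the pressure. Let $m(x)$ be the number of roots not exceeding $x$. Then $\Pi_{m(x)}$ converges, locally uniformly in $x$, to the continuous function

$$\Pi(x)=\gamma\int_{y>x}\tanh y\,d\mu(y)-2\iint_{y'<x<y}\coth(y-y')\,d\mu(y)\,d\mu(y')\ \ge0 .\tag{14}$$

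Indeed, $L\ln z\to\gamma\tanh$ uniformly, $\kappa(d)/\eta\to2\coth d$ uniformly for $d\ge\delta$, and $\mu$ has bounded density on the real line. The pairs in (11) at distance less than $\delta$ have $2\le j-l\le\delta/\eta$. There are at most $i$ pairs with $j-l=i$, each with $\kappa\le\kappa(i\eta)\le C/i$, so together they contribute $O(\delta)$.

Two properties of $\Pi$ will be used. First, by (12), if $\Pi>0$ on a compact interval, then the gaps meeting it have a total length exponentially small in $L$. In particular $\theta=1$ near any point where $\Pi>0$. Second, on an interval where $\theta=1$, differentiating (14) gives

$$\Pi'(x)=-\gamma\tanh x+2\,\mathrm{p.v.}\!\int\coth(x-y)\,d\mu(y)=-2\operatorname{Re}p(\tanh x).\tag{15}$$

The last step uses the evenness of $\mu$ and the identity $\coth(x-y)=\frac{1-v^2}{u-v}-v$, with $u=\tanh x$ and $v=\tanh y$.

Let $n$ be the number of saturated intervals, that is, of components of the interior of $\{T\le-2\}$. The zeros of odd order of $T^2-4$ are their endpoints and $\pm b$. Let $R$ be the monic polynomial of degree $2n+2$ with these zeros, and choose $\sqrt R\sim u^{n+1}$ at infinity. All zeros of $(T^2-4)/R$ have even order, so $D=2\sinh p/\sqrt R$ is entire.

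At a zero of $T^2-4$ of order $j$, the function $D$ vanishes to order $\lfloor j/2\rfloor$ and $T'$ to order $j-1$. Hence $\sqrt R\,p'=T'/D$ is entire too. Its growth at infinity shows that

$$p'=\frac\gamma2\frac{P}{\sqrt R},\qquad P\text{ a monic polynomial of degree }n+1 .\tag{16}$$

Both $\Pi$ and $\operatorname{Re}p$ vanish at the ends of a saturated interval. By (15), $\operatorname{Re}p$ also vanishes inside it, so by Rolle's theorem $P$ has two distinct zeros there. Thus $2n\le n+1$, and there is at most one saturated interval.

### 3.2. The leading order

If $n=0$, then $R=u^2-b^2$ and $P=u$. The value of $p(1)$ gives

$$p=\frac\gamma2\sqrt{u^2-b^2},\qquad b^2=2\sigma,\qquad \gamma\int\theta=\lambda\sigma .\tag{17}$$

Since $\theta(0)\le1$, this case requires $\gamma b\le2\pi$, that is, $\lambda\le\lambda_c$.

If $n=1$, then $R=(u^2-a^2)(u^2-b^2)$ and $P=u^2-c^2$, with $0<c<a<b$. Let $k=a/b$ and $k'^2=1-k^2$. We write $K,E$ for the complete elliptic integrals of modulus $k$, and $K',E'$ for those of modulus $k'$. The condition $\operatorname{Re}p(0)=\operatorname{Re}p(a)=0$ fixes $c$. The condition $p(a+i0)=i\pi$ then reads $\frac{\gamma b}2(E'-K'+EK'/K)=\pi$. With Legendre's relation we obtain

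$$c^2=b^2\Big(1-\frac EK\Big),\qquad \gamma b=4K .\tag{18}$$

Expanding (16) at infinity gives

$$\gamma\int\theta=\mathcal E(k):=4K(2E-k'^2K),\qquad \frac{d\mathcal E}{dk}=8E\frac{dK}{dk}>0 .\tag{19}$$

It remains to fix $k$. At given $\gamma$, equations (16) and (18) with $p(b)=0$ define an odd function $p$ for each $k$. Its two boundary values are opposite on $a<|u|<b$ and differ by $2\pi i$ on $|u|<a$. So $\sqrt R\,\partial_kp$ has no jump. It is also odd, bounded at the branch points, and $O(u)$ at infinity. Consequently

$$\partial_kp(u)=-\frac1\gamma\frac{d\mathcal E}{dk}\frac{u}{\sqrt{R(u)}} .\tag{20}$$

As $k$ increases over the range allowed by $b\le1$, the value $p(1)$ therefore decreases strictly from $\frac12\sqrt{\gamma^2-4\pi^2}$ to $0$. The equation $p(1)=\gamma(\frac12-\rho)$ has a root $k>0$ exactly when $\lambda>\lambda_c$. This root is unique and continuous in $(\lambda,\rho)$. With $b=\sin\vartheta$ and Jacobi's zeta function $Z(\vartheta,k)=E(\vartheta,k)-\frac EKF(\vartheta,k)$, the equation reads

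$$\lambda=\frac{8K^2}{\sin^2\vartheta},\qquad 1-2\rho=\cos\vartheta\sqrt{1-k^2\sin^2\vartheta}+\sin\vartheta\,Z(\vartheta,k),\qquad 0<\vartheta\le\frac\pi2 .\tag{21}$$

All subsequences thus have the same limit $\theta$, and (7) proves that

$$\lim_{L\to\infty}L\psi=\phi(\lambda,\rho)=\begin{cases}-\lambda\sigma,&\lambda\le\lambda_c,\\ -4K(2E-k'^2K),&\lambda>\lambda_c.\end{cases}\tag{22}$$

This is the prediction of [4], where the Landen-transformed parameter $4k/(1+k)^2$ is used. At half filling, the constant $\mathcal H$ of that paper equals $-\lambda k'^2/2$.

We record two facts for $\lambda>\lambda_c$. Since $c$ is the only zero of $p'$ in $(0,a)$, and $\sqrt R<0$ there, we have $\operatorname{Re}p>0$ on $(0,a)$. By (15), the pressure is then positive throughout the saturated interval. Moreover $\theta$ is strictly monotone on $(a,b)$, $p>0$ beyond $b$, and $P$ does not vanish at $a$ or $b$. So the only real zero of $D$ is $u=0$. For $\lambda<\lambda_c$, equation (17) shows that $D$ has no real zero.

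### 3.3. Corrections to all orders

From now on $s=\lambda/L^2$ and $\rho=N/L$ exactly, and $\varepsilon=1/L$. The pair $(\lambda,\rho)$ ranges over a compact subset of $\{\lambda>0,\ 0<\rho\le\frac12,\ \lambda\ne\lambda_c\}$. To obtain uniform estimates it suffices to work along sequences on which $(\lambda,\rho)$ converges. The functions $\theta,g,p,R,D$ are taken at the current parameters, on which they depend continuously.

#### 3.3.1. Removing the saturated interval

In the inactive phase we fix $a_0>0$ below the limiting value of $a$, and set $I=[-1,-a_0]\cup[a_0,1]$. In the homogeneous phase we set $I=[-1,1]$. In both cases $e^{\pm g}$, $g'$ and $\sqrt R$ are analytic off $I$, because the jump of $g$ across $(-a_0,a_0)$ is the constant $-2\pi i$.

Let $U_\delta$ be the $\delta$-neighbourhood of $I$, let $\Gamma_\delta$ be its positively oriented boundary, and let $\|f\|_\delta$ be the supremum of $|f|$ outside $U_\delta$. We only use $\delta$ so small that $D$ has no zero in $U_{3\delta}$. We call $f$ *admissible* if it is odd, analytic off $I$, and vanishes at infinity. For such $f$ we define the even function

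$$\mathcal B_\varepsilon[f](u)=(1+\tau u)^{1/\varepsilon}e^{-(g+f)(u_-)}+(1-\tau u)^{1/\varepsilon}e^{(g+f)(u_+)} .\tag{23}$$

Here $\tau=\sqrt{\tanh(\lambda\varepsilon^2/2)}=\gamma\varepsilon/2+O(\varepsilon^5)$ extends analytically to $\varepsilon=0$. So does (23) on compact sets disjoint from $I$, with $\mathcal B_0[f]=2\cosh(p-f)$.

The function $F_L(u)=\int_I(\mathbf 1_S-\theta)(v)\,dv/(u-v)$ is admissible, and $\|F_L\|_\delta\to0$ for each $\delta$ by Section 3.2. We claim that, for some $\alpha>0$ depending on $\delta$,

$$T_L=\mathcal B_\varepsilon[F_L]+O(e^{-\alpha L})\quad\text{on }\Gamma_\delta .\tag{24}$$

In the homogeneous phase this is (9), with no error. In the inactive phase, $g+F_L$ differs from $g_L$ by the Cauchy transform of $[-a_0,a_0]\setminus S$. This set has exponentially small length, since the pressure is positive there. So $T_L-\mathcal B_\varepsilon[F_L]$ is exponentially small at any fixed distance from the real axis. It is also analytic and uniformly bounded near $\Gamma_\delta$. On the circle of radius $\delta/4$ around any point of $\Gamma_\delta$, it is thus bounded everywhere and exponentially small on a fixed fraction. The mean value inequality for the logarithm of its modulus gives (24).

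#### 3.3.2. The linearized equation

Given an even function $r$ and a number $\nu$, we look for an admissible $f$ such that

$$w=r-2f\sinh p\ \text{ is analytic in }U_{3\delta},\qquad w(1)=\nu .\tag{25}$$

Since $w$ is even, $(w-\nu)/[(1-u^2)D]$ is analytic in $U_{3\delta}$. On the other hand, $\sqrt R\,f/(1-u^2)$ is analytic off $I$ and vanishes at infinity. The sum of these two functions is $(r-\nu)/[(1-u^2)D]$. Cauchy's formula then gives, for $u$ outside $\Gamma_\delta$,

$$f(u)=\frac{1-u^2}{\sqrt{R(u)}}\oint_{\Gamma_\delta}\frac{dv}{2\pi i}\,\frac{r(v)-\nu}{(1-v^2)D(v)(u-v)} .\tag{26}$$

Conversely, let $r$ be even and analytic off $I$. Shrinking the contour shows that (26) is analytic off $I$. In the inactive phase $D$ is odd, and the integral is odd and $O(u^{-1})$. In the homogeneous phase $D$ is even, and the integral is even and $O(u^{-2})$. Either way $f$ is admissible. The integral differs from $(r-\nu)/[(1-u^2)D]$ by a function analytic in $U_{3\delta}$, so (25) holds.

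Every solution of (25) obeys

$$\|f\|_\delta\le C_\delta\Big(|\nu|+\sup_{\Gamma_\delta\cup\Gamma_{2\delta}}|r|\Big).\tag{27}$$

To see this, note that (26) bounds $f$ on $\Gamma_{2\delta}$, and (25) then bounds $w$ there. The maximum principle bounds $w$ on $\Gamma_\delta$. Since $\sinh p\neq0$ on $\Gamma_\delta$, equation (25) bounds $f$ on $\Gamma_\delta$, and hence outside it.

#### 3.3.3. The expansion and its remainder

The coefficient of $\varepsilon^n$ in $\mathcal B_\varepsilon[\varepsilon g_1+\varepsilon^2g_2+\cdots]$ has the form $w_n=r_n-2g_n\sinh p$. Here $r_n$ is even, analytic off $I$, and determined by $g,g_1,\dots,g_{n-1}$. The last expression in (10) is analytic in $\varepsilon$, and we call its Taylor coefficients $\nu_n$. We define $g_n$ recursively by (26), with $r=r_n$ and $\nu=\nu_n$. Each $w_n$, including $w_0=T$, is then analytic in $U_{3\delta}$ and satisfies $w_n(1)=\nu_n$.

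Fix $M\ge1$ and set

$$F=\sum_{n=1}^{M-1}\varepsilon^ng_n,\qquad f=F_L-F,\qquad w=T_L-\sum_{n=0}^{M-1}\varepsilon^nw_n .$$

Then $w(1)=O(\varepsilon^M)$. Cauchy's estimate gives $f(u_\pm)=f(u)+O(\varepsilon\|f\|_{\delta/2})$ on $\Gamma_\delta\cup\Gamma_{2\delta}$. On these curves, (24) and Taylor's theorem therefore give

$$\begin{aligned}w&=\mathcal B_\varepsilon[F+f]-\mathcal B_\varepsilon[F]+O(\varepsilon^M)\\&=-2f\sinh p+O\big(\|f\|_\delta^2+\varepsilon\|f\|_{\delta/2}+\varepsilon^M\big).\end{aligned}$$

We apply (27) with $r=w+2f\sinh p$. The quadratic term can be absorbed because $\|f\|_\delta\to0$. For large $L$ this leaves

$$\|f\|_\delta\le C_\delta\big(\varepsilon\|f\|_{\delta/2}+\varepsilon^M\big).\tag{28}$$

We iterate this $M$ times. Since $\|f\|_{\delta/2^M}$ is bounded, $\|f\|_\delta=O(\varepsilon^M)$.

Put $e_0=\int\theta$ and $e_n=\lim_{u\to\infty}ug_n(u)$. The coefficient of $1/u$ in $g+F_L$ is $|S|$, up to an exponentially small error. Hence $|S|=\sum_{n<M}e_n\varepsilon^n+O(\varepsilon^M)$. Together with (7), this proves our main result.

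*For every $M\geq1$, uniformly for $(\lambda,\rho)$ in compact sets with $\lambda>0$, $0<\rho\le\frac12$ and $\lambda\ne\lambda_c(\rho)$,*

$$\boxed{\ \psi(\lambda/L^2)=\sum_{n=0}^{M-1}\frac{\phi_n(\lambda,\rho)}{L^{n+1}}+O(L^{-M-1})\ }\tag{29}$$

*where $\phi_0=\phi$ and, as formal series, $\sum_n\phi_n\varepsilon^{n+1}=-\sqrt{1-e^{-2\lambda\varepsilon^2}}\sum_ne_n\varepsilon^n$.*

In particular, the zero mode of the kink produces no logarithms or fractional powers, and no coefficient depends on the parity of $N$ or $L$.

### 3.4. The first correction

Expanding (23) and (10) to first order gives

$$r_1=T\Big[\frac\gamma2(1-u^2)g'-\frac{\gamma^2u^2}8\Big],\qquad \nu_1=-\frac{\gamma^2}8T(1).$$

Since $g'=\gamma/2-p'$, the function $(r_1-\nu_1)/(1-u^2)$ equals $-\gamma p'\cosh p$ plus an entire function. The latter does not contribute to (26). With (16) we find

$$g_1(u)=\frac{\gamma^2}4\,\frac{u^2-1}{\sqrt{R(u)}}\oint_{\Gamma_\delta}\frac{dv}{2\pi i}\frac{P(v)\coth p(v)}{u-v}.$$

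Letting $u\to\infty$ and using $\phi_1=-\gamma e_1$, we obtain

$$\phi_1=-\frac{\gamma^3}4\oint_{\Gamma_\delta}\frac{dv}{2\pi i}\,(v^2-c^2)\coth p(v),\tag{30}$$

with $c=0$ in the homogeneous phase. The integrand has only inverse square-root singularities at the zeros of $R$, so the contour can be collapsed onto the cuts. With $v=by$, the result for $\lambda>\lambda_c$ is

$$\boxed{\ \phi_1=-\frac{32K^2}{\pi}\int_k^1\big(Ky^2-K+E\big)\cot q(y)\,dy\ }\tag{31}$$

where $k$ is given by (21) and

$$q(y)=2\int_y^1\frac{(Kv^2-K+E)\,dv}{\sqrt{(1-v^2)(v^2-k^2)}} .$$

In terms of Heuman's lambda function, $q=\pi\Lambda_0(\beta,k)$ with $y^2=1-k'^2\sin^2\beta$.

For $\lambda<\lambda_c$, the same formula (30) gives

$$\phi_1=-\frac{2(\lambda\sigma)^{3/2}}\pi\int_{-1}^1y^2\cot\sqrt{\lambda\sigma(1-y^2)}\,dy=-\lambda\sigma+\frac{(\lambda\sigma)^2}{12}+\cdots\tag{32}$$

This is $-\lambda\sigma+\mathcal F(\lambda\sigma/2)$, where $\mathcal F$ is the universal function of [3]. (The factor $1/\pi$ is missing from the representation of $\mathcal F$ printed in [4].) The term $-\lambda\sigma$ is the finite-size correction to the mean activity rate $2N(L-N)/(L-1)$.

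Expression (31) depends on $\lambda$ and $\rho$ only through $k$, and by (19) the value of $\phi$ determines $k$. There is therefore a single function $\mathcal G$, the same at every density, such that $\phi_1=\mathcal G(\phi)$ in both phases. Its part $\phi>-\pi^2$ is the result of [3], and (31) supplies the part $\phi<-\pi^2$.

### 3.5. Near the transition

The singularity of $\phi_1$ at $\lambda_c$ can be read from (30). In the variable $y$, we enlarge the contour to a fixed curve closely surrounding $[-1,1]$. The integral over that curve is analytic in $k^2$ above the transition and in $\lambda$ below it, with the same value at $\lambda_c$.

Above the transition, $D$ tends as $k\to0$ to a multiple of $\sinh(\pi\sqrt{y^2-1})/(y\sqrt{y^2-1})$, which has a single simple zero inside the curve. By Hurwitz's theorem, the only pole crossed is $y=0$. It contributes $-8kK^2$ to $\phi_1$, and (21) gives $k^2\simeq2(\lambda/\lambda_c-1)$. Below the transition one crosses the two poles $y=\pm i\sqrt{\lambda_c/\lambda-1}$. Writing $\phi_1^c$ for the common limit, we find

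$$\phi_1-\phi_1^c\simeq\begin{cases}-4\pi^2\,(1-\lambda/\lambda_c)^{1/2},&\lambda\to\lambda_c^-,\\ -2\sqrt2\,\pi^2\,(\lambda/\lambda_c-1)^{1/2},&\lambda\to\lambda_c^+.\end{cases}\tag{33}$$

The correction is continuous. It has a square-root cusp whose two amplitudes are in the ratio $\sqrt2$ at every density.

### 3.6. From the kink to the droplet

We now allow any $s>0$ and write $\hat\gamma=L\eta$.

#### 3.6.1. A bound on the gaps

For $N/2\le m<N$, put $\xi=(m-N/2)\eta$ and $\zeta=(N-m)\eta$. The symmetry and the spacing of the roots give $x_j\ge(j-\frac{N+1}2)\eta$ for $j>N/2$. So the positive part of the $m$-th gap lies to the right of $\xi$, and

$$\sum_{j>m}\ln z(x_j)\ge\ln\frac{\cosh(N\eta/2)}{\cosh\xi}\ge\zeta-e^{-2\xi}.$$

Next, let $\ell_i=-\ln(1-e^{-2i\eta})$. A pair with $j-l=i\ge2$ has $\kappa\le2\eta+\ell_{i-1}-\ell_{i+1}$, and

$$\sum_{i\ge2}i(\ell_{i-1}-\ell_{i+1})\le3\sum_{i\ge1}\ell_i\le\frac{\pi^2}{4\eta}.$$

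There are $m(N-m)-1$ pairs in (11). With $\Lambda=(L-2m)\eta\ge2\zeta$ we obtain

$$\Pi_m-2\eta^2\ge\zeta\Lambda-\hat\gamma e^{-2\xi}-\pi^2/4 .$$

Since $\hat\gamma=\Lambda+2\zeta+4\xi\le2\Lambda+4\xi$, the right-hand side is at least $(\zeta-2)\Lambda-4$. This exceeds $\zeta^2$ when $\zeta\ge5$. By (12),

$$d_m\le e^{-(N-m)^2\eta}\qquad\text{whenever }(N-m)\eta\ge5 .\tag{34}$$

Let $G$ be the part of the positive half-line not covered by rods. For $n=1,2$ we have, with an absolute constant $C$,

$$\int_Ge^{-2ny}\,dy\le Ce^{n^2\eta-nN\eta}.\tag{35}$$

Indeed, the portion of $G$ not controlled by (34) lies in $y\ge N\eta/2-5$. Any other gap, with $i=N-m$, contributes at most $e^{-nN\eta}e^{i(2n-i)\eta}$. The last exponent never exceeds $n^2\eta$, and is at most $-5(i-2n)$ for $i>2n$.

The missing length $h=2-|S|=2\int_G\cosh^{-2}y\,dy$ therefore satisfies

$$0<h\le Ce^{-(N-1)\eta}\qquad\text{for all }s>0\text{ and }N\le L/2 .\tag{36}$$

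#### 3.6.2. The exponentially small correction

Suppose that $s\le s_0$ and $\rho\ge\rho_0>0$, with constants allowed to depend on $s_0$ and $\rho_0$. We may assume $N\eta$ large, since (37) below is trivial otherwise. Subtracting the gaps from $(-1,1)$ in (8) gives

$$e^{g_L(\tanh x)}=-e^{2x-\chi(x)},\qquad \chi(x)=\int_G\big[\coth(x-y)+\coth(x+y)\big]dy .$$

Call a gap *inner* if $\xi\le N\eta/4$. By (34), the inner gaps have total length at most $Ne^{-N^2\eta/16}=O(\eta e^{-2N\eta})$. The rest of $G$ lies in $y>N\eta/4$. Let $X$ be the first midpoint of a gap beyond $\frac12\ln\hat\gamma$. This gap is inner, $e^{2X}$ is of order $\hat\gamma$, and the points $X\pm\eta/2$ are at distance at least $\eta/4$ from all gaps.

On the lines $\operatorname{Re}x=X\pm\eta/2$, the inner gaps thus contribute $O(e^{-2N\eta})$ to $\chi$. On the rest of $G$ the integrand is

$$\frac{2\sinh2x}{\cosh2x-\cosh2y}=-4e^{-2y}\sinh2x+O(\hat\gamma^2e^{-4y}).$$

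By (35), $h=8\int_Ge^{-2y}dy+O(e^{-2N\eta})$. On both lines, therefore,

$$e^{\pm\chi(x)}=1\mp\frac h2\sinh2x+O(\hat\gamma^2e^{-2N\eta}).$$

The factors $A_\pm=[(1\pm\tau\tanh x)/(1\pm\tau)]^L$ are bounded on $\operatorname{Re}x=X$. After division by $(1+\tau)^L$, the second term of (9) is $O(\hat\gamma e^{-\hat\gamma})$ there, and $\hat\gamma\ge2N\eta$. Hence, on that line,

$$\frac{T_L(\tanh x)}{(1+\tau)^L}=-A_+e^{\eta-2x}\Big[1-\frac h2\sinh(2x-\eta)\Big]+O(\hat\gamma e^{-2N\eta}).$$

The left-hand side and the explicit term on the right are analytic in $e^{-2x}$ in the unit disc. Their averages over $x\in[X,X+i\pi]$ are thus their values at $e^{-2x}=0$. By (10), these are $e^{-N\eta}+e^{-(L-N)\eta}$ and $h/4$. We have proved that, *uniformly for $0<s\le s_0$ and $\rho_0\le\rho\le\frac12$,*

$$\boxed{\ \psi(s)=-2\sqrt{1-e^{-2s}}\,\Big[1-2e^{-N\eta}-2e^{-(L-N)\eta}+O\big((1+L\eta)e^{-2N\eta}\big)\Big]\ }\tag{37}$$

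The first exponential is already present for an $N$-particle droplet on the infinite line [18]. The second is its particle-hole image, and doubles the correction at half filling.

This amends two asymptotic statements of [4]. At half filling it gives $\phi\simeq-2\sqrt{2\lambda}+8\sqrt{2\lambda}\,e^{-\sqrt{\lambda/2}}$ for large $\lambda$, with a positive second term, as one also finds by expanding (22). Moreover, the large-$s$ expression proportional to $L$ given there cannot hold, since (7) implies $\psi>-2$.

#### 3.6.3. One formula for all biases

The regimes can now be joined. As $L\to\infty$, uniformly for all $s>0$ and $\rho_0\le\rho\le\frac12$,

$$\psi(s)=\frac{\tanh\eta}{L\eta}\;\phi\Big(\frac{L^2\eta^2}2,\rho\Big)\,\big(1+o(1)\big).\tag{38}$$

It suffices to check this along sequences on which $\rho$ converges and $L\eta$ has a limit in $[0,\infty]$. A finite positive limit is covered by (22). If $L\eta\to\infty$, then $|S|\to2$ by (36). The limiting form of that bound, $0\le2+\phi/\gamma\le Ce^{-\rho\gamma}$, shows that the right-hand side behaves in the same way.

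If $L\eta\to0$, we use the convexity of $\psi$, which gives $s\psi'(0)\le\psi(s)\le sL^2\psi(L^{-2})$ for $s\le L^{-2}$. Since $\lambda_c>1$, both bounds equal $-sL\sigma(1+o(1))$, and so does the right-hand side of (38).

## 4. Prospects

The ground state of the biased SSEP is described by a convex problem for hard rods, and the inactive phase begins when the central rods jam. This description gives the large deviation function to all orders in $1/L$ on both sides of the transition, and to leading order uniformly in the bias.

At $\lambda=\lambda_c$ we have proved only the leading term, because a zero of $D$ reaches the cut and the estimate (27) degenerates. We have not studied the convergence of the series (29), nor the excited states that govern the motion of the cluster. It would also be interesting to know whether the relation $\phi_1=\mathcal G(\phi)$ has an analogue in the ordered phase of other diffusive systems, or whether it relies on integrability.
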